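# Exact amplitude, chirp and decay exponent of Higgs oscillations beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of Higgs oscillations is a universal signature of a superfluid far from equilibrium, and a cavity QED simulator has now made it measurable. Beyond linear response, the decay law has rested on dephasing arguments that leave its amplitude and phase open. Here we derive it from the nonlinear mean-field BCS equations, with controlled errors, for quenches of any strength into the phase with a constant gap $\Delta_\infty$. In the weak-pairing regime the gap oscillates as $\sqrt{2\nu\Delta_\infty/t}\,\cos(2\Delta_\infty t-\nu\ln t+\mathrm{const})$, where $\nu$ is an explicit function of the initial state. The accepted form of the law therefore misses a logarithmic phase, which is tied universally to the amplitude. For a three-dimensional band we obtain the exponents $1/2$, $3/4$ and $3/2$ across the BCS–BEC crossover, each with its amplitude. For the simulator's Gaussian band we prove that the exponent stays at $1/2$ on the BEC side, and we derive a formula valid at all times that contains the faster transient decay.

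## I. Introduction

After a sudden quench, the pairing gap of a collisionless superfluid can vanish, oscillate forever, or relax to a constant [1–4]. In the last case, called phase II, the relaxation proceeds through damped Higgs oscillations. Volkov and Kogan found their $t^{-1/2}$ decay in linear response [5], and Gurarie showed that it becomes $t^{-3/2}$ in the three-dimensional BEC regime [6]. For strong quenches, integrability gives the limiting gap exactly. The approach to it was inferred from the dephasing of spins in the asymptotic field [1,4], in the form

$$|\Delta(t)|\simeq\Delta_\infty+At^{-\alpha}\cos(\omega_Ht+\phi),$$

with constants $A$ and $\phi$. To our knowledge these constants have not been computed beyond linear response. The same form is the reference point for current work on retardation effects [7].

Maruko et al. recently observed this decay in a cavity QED simulator [8]. They report $\alpha=0.65(8)$ on the BCS side and $\alpha>1$ on the BEC side, and note that the latter is a finite-time value. Their analysis obtains $t^{-1/2}$ with an undetermined coefficient in the BCS regime, and exponential decay in the fully polarized limit.

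Here we solve the nonlinear problem. We find the amplitude and phase for quenches of any strength, and show that $\phi$ is not constant (Theorem 1). We then follow the exponent across a band edge (Theorem 2), give an approximation with an error bound valid at all times (Theorem 3), and apply the results to the simulator (Theorem 4).

Our method combines the Lax representation of the BCS model [9] with solution by factorization [10] and the steepest-descent method of Deift and Zhou [11]. Logarithmic phases are familiar from the nonlinear Schrödinger equation [12,13], and our handling of a nonzero background is related to Refs. [14,15]. Proofs are in the appendices.

## II. Pairing dynamics in the Anderson pseudospin mapping

Let $\mathbf s(\epsilon,t)$ be the pseudospin at energy $\epsilon$, $g(\epsilon)$ the density of levels, and $G=\chi N$ the collective coupling. The mean-field equations are

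$$\dot{\mathbf s}=-2\mathbf B\times\mathbf s,\qquad \mathbf B=(\mathrm{Re}\,\Delta,-\mathrm{Im}\,\Delta,-\epsilon),\qquad \Delta=G\!\int\! g\,(s_x-is_y)\,d\epsilon. \tag{1}$$

Since $|\mathbf s|$ is conserved, Picard iteration gives a unique solution for all times. The Lax vector of the initial state and its square are

$$\mathbf L(u)=\hat z+G\!\int\!\frac{g(\epsilon)\,\mathbf s(\epsilon,0)}{\epsilon-u}\,d\epsilon,\qquad D(u)=\mathbf L\cdot\mathbf L. \tag{2}$$

On the real axis we take limits from above. We make two assumptions throughout.

**(H1)** Either $g\mathbf s(\epsilon,0)=\mathbf f(\epsilon)$, or the band has an edge $\epsilon_0$ and $g\mathbf s(\epsilon,0)=(\epsilon-\epsilon_0)_+^\beta\mathbf f(\epsilon)$ with $\beta>0$. Here $\mathbf f$ is analytic in a strip around the real axis and decays there faster than any power. If there is no edge we set $\epsilon_0=-\infty$.

**(H2)** $D$ has exactly one zero in $\mathrm{Im}\,u\ge0$. It is simple and lies at $\mu_\infty+i\Delta_\infty$, with $\Delta_\infty>0$.

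Assumption (H2) is the usual criterion for the interior of phase II [1,4]. It does not require the quench to be small.

We write $E(\epsilon)=\sqrt{(\epsilon-\mu_\infty)^2+\Delta_\infty^2}$. The oscillations are controlled by a reflection coefficient $r(\epsilon)$, whose modulus is given by either of the equivalent formulas

$$1+2|r|^2=\frac{\mathbf L\cdot\bar{\mathbf L}}{|D|},\qquad |r|\sqrt{1+|r|^2}=\frac{\pi G\,|\mathrm{Re}\,\mathbf L\times g\mathbf s(\epsilon,0)|}{|D|}. \tag{3}$$

We call the initial texture *planar* if $s_y(\epsilon,0)=0$, as it is after any quench from a ground state. Then $D=\Lambda_+\Lambda_-$ with $\Lambda_\pm=L_z\pm iL_x$. Reversing the sign of $s_x$ if necessary, we assume that the zero belongs to $\Lambda_+$. In this case

$$r=-i\sinh p,\qquad p(\epsilon)=\tfrac12\ln|\Lambda_+/\Lambda_-|. \tag{4}$$

## III. Higgs oscillations across pairing regimes

### A. Amplitude and logarithmic phase

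**Theorem 1.** *If $\mu_\infty>\epsilon_0$, then as $t\to\infty$*

$$\Delta(t)=e^{-2i\mu_\infty t-i\Phi}\left\{\Delta_\infty+\sqrt{\frac{2\nu\Delta_\infty}{t}}\cos\big[2\Delta_\infty t-\nu\ln(8\Delta_\infty t)+\varphi\big]+O\Big(\frac{\ln t}{t}\Big)\right\}, \tag{5}$$

*where*

$$\nu=\frac1{2\pi}\ln\big(1+|r(\mu_\infty)|^2\big). \tag{6}$$

*The real constants $\Phi$ and $\varphi$ are given by Eqs. (B1) and (B6).*

For a planar texture, with $p_0=p(\mu_\infty)$, the phase is

$$\varphi=-\frac\pi4-\frac\pi2\,\mathrm{sgn}\,p_0+\arg\Gamma(1+i\nu)-\frac{\Delta_\infty}{\pi}\int_0^\infty\ln\frac{\cosh p(\mu_\infty+x)\cosh p(\mu_\infty-x)}{\cosh^2p_0}\,\frac{dx}{x\sqrt{x^2+\Delta_\infty^2}}. \tag{7}$$

By Eq. (3), the $t^{-1/2}$ term is present unless $\mathrm{Re}\,\mathbf L\times g\mathbf s$ vanishes at $\mu_\infty$. Whenever it is present, its phase drifts without bound.

The $t^{-1/2}$ term inside the braces is real. The phase oscillation of the same order found in the frozen-field treatment of Ref. [8] is therefore absent from the self-consistent solution.

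### B. Universality of the chirp

Let $a(t)=\sqrt{2\nu\Delta_\infty/t}$ be the envelope. The instantaneous frequency of the cosine in Eq. (5) is

$$\omega_H(t)=2\Delta_\infty-\frac{a(t)^2}{2\Delta_\infty}. \tag{8}$$

This relation does not depend on the band, the texture or the quench.

It also provides a check. The undamped elliptic solution of Ref. [16], oscillating between $\Delta_\infty\pm a$, has frequency $2\,\mathrm{AGM}(\Delta_\infty+a,\Delta_\infty-a)$, where AGM is the arithmetic–geometric mean. This agrees with Eq. (8) to order $a^2$.

For a second check, take $g$ even with $g(0)>0$, and quench the half-filled ground state from coupling $G_i$ to $G$. Symmetry gives $\mu_\infty=0$ and $\mathbf L(0)=(1-G/G_i)\hat z+\tfrac{i\pi}2Gg(0)\hat x$. Hence, in phase II,

$$\nu=-\frac1{2\pi}\ln\Big(1-\frac{4\mathsf b^2}{\pi^2}\Big),\qquad \mathsf b=\frac1{g(0)}\Big(\frac1{G_i}-\frac1G\Big). \tag{9}$$

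At weak coupling $\mathsf b=\ln(\Delta_f/\Delta_i)$, where $\Delta_i$ and $\Delta_f$ are the equilibrium gaps. For small $\mathsf b$, Eqs. (5), (7) and (9) reduce to the known linear result [3],

$$\Delta-\Delta_\infty\simeq-\frac{2(\Delta_f-\Delta_i)}{\pi^{3/2}}\,\frac{\cos(2\Delta_\infty t+\pi/4)}{\sqrt{\Delta_\infty t}}.$$

The amplitude diverges as $\mathsf b\to\pm\pi/2$, the known boundaries of phase II [2,3].

### C. Power-law decay across a band edge

**Theorem 2.** *Suppose $\mu_\infty\le\epsilon_0$. Put $E_0=E(\epsilon_0)$ and $r_0=\pi G|\mathbf L(\epsilon_0)\times\mathbf f(\epsilon_0)|/D(\epsilon_0)$. Then, for a constant $\varphi'$,*

$$|\Delta(t)|=\Delta_\infty+At^{-\alpha}\cos(2E_0t+\varphi')+o(t^{-\alpha}), \tag{10}$$

*where*

$$\alpha=\frac{1+\beta}2,\quad A=\frac{r_0\Gamma(\alpha)}{2\pi}\,\Delta_\infty^{\alpha}\qquad\text{if }\mu_\infty=\epsilon_0,$$

$$\alpha=1+\beta,\quad A=\frac{r_0\Gamma(\alpha)}{\pi}\Big[\frac{E_0}{2(\epsilon_0-\mu_\infty)}\Big]^{\alpha}\qquad\text{if }\mu_\infty<\epsilon_0.$$

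A three-dimensional band with a smooth cutoff has $\beta=1/2$. Its asymptotic exponent therefore jumps from $1/2$ through $3/4$ to $3/2$. These are the values that stationary phase suggests [4,6]. Theorems 1 and 2 establish them for the nonlinear dynamics and supply the amplitudes. The logarithmic phase occurs only on the BCS side.

### D. Oscillations at all times

**Theorem 3.** *For a planar texture and every $t\ge0$,*

$$\left|\Delta(t)e^{2i\mu_\infty t}-\Delta_\infty+\frac1\pi\!\int\!\sinh p\,\Big[\cos2Et-i\frac{\epsilon-\mu_\infty}{E}\sin2Et\Big]d\epsilon\right|\le\frac2\pi\!\int\!(\cosh p-1)\,d\epsilon. \tag{11}$$

The bound needs no smallness assumption. When $p$ is small, the oscillating term is first order in $p$ and the error is second order, uniformly in time.

## IV. The cavity QED simulator

### A. Spin textures and the asymptotic exponent

We measure energies from the center of the band and set

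$$w=\sigma_\Omega/2,\qquad \xi=\epsilon/w,\qquad \xi_*=\mu_\infty/w,\qquad \eta=\sigma_\Omega/G.$$

Here $\sigma_\Omega$ is the rms spread of Rabi frequencies. The state prepared in Ref. [8], with tipping angle $\theta_0$ and angular spread $\sigma=\sigma_\theta$, is

$$g\,d\epsilon=\gamma(\xi)\,d\xi,\qquad \gamma(\xi)=\frac{e^{-\xi^2/2}}{\sqrt{2\pi}},\qquad \mathbf s=\tfrac12\big(\cos(\theta_0+\sigma\xi),\,0,\,-\sin(\theta_0+\sigma\xi)\big). \tag{12}$$

The BCS–BEC line of Ref. [8] lies at $\xi_*\approx-2$. Let $Z(\xi)=\int\gamma(x)\,dx/(x-\xi)$, continued analytically from the upper half-plane.

**Theorem 4.** *Let $0\le\sigma\le0.6$, $|\theta_0|<\pi/2$ and*

$$\eta^{-1}e^{-\sigma^2/2}\cos\theta_0+\sigma>3/2. \tag{13}$$

*(a) Assumptions (H1) and (H2) hold, $|\xi_*+\eta^{-1}e^{-\sigma^2/2}\sin\theta_0|\le3/2$, and*

$$\sinh2p=\frac{2\pi\gamma(\xi)}{\eta^2|D|}\left[\int_0^\sigma e^{-k^2/2}\cos k\xi\,dk-\eta\cos(\theta_0+\sigma\xi)\right]. \tag{14}$$

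*(b) At $\theta_0=0$,*

$$\nu=-\frac1{2\pi}\ln\Big\{1-\Big[\mathrm{erf}(\sigma/\sqrt2)-\sqrt{2/\pi}\,\eta\Big]^2\Big\}. \tag{15}$$

*If this is nonzero, then $\nu>0$, and so $\alpha=1/2$, at every angle obeying (13) apart from isolated values.*

*(c) Let $\eta\to0$ with $\sigma/\eta$ bounded and $\cos\theta_0$ bounded away from zero. Then, uniformly in $t\ge0$,*

$$|\Delta(t)|=\Delta_\infty-w(\sigma-\eta\cos\theta_0)\,\mathrm{Re}\,\mathcal A(t)+O(w\eta^2),\qquad \mathcal A(t)=\int\tau(\xi)\,e^{2iE(w\xi)t}d\xi, \tag{16}$$

*where $\tau=\gamma/|Z|^2$ is a probability density.*

The experiment has $\eta\approx0.19$ and $\sigma=0.29$ or $0.53$. Condition (13) then holds for all $|\theta_0|\le1.3$, which reaches well into the BEC side. At $\theta_0=0$ and $\sigma=0.53$, Eq. (15) gives $\nu\approx0.011$, so the chirp is weak for these textures.

### B. Origin of the fitted exponents

A Gaussian band has no edge, so the minimum of $E(\epsilon)$ always lies inside it. Tipping the texture leaves the exponent at $1/2$. What changes is the amplitude of the tail, which carries the factor $e^{-\xi_*^2/2}$ in Eq. (14).

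Equation (16) shows what precedes the tail. At fixed $\theta_0\neq0$ and fixed $\sigma_\Omega t$, expanding $E$ to first order gives

$$|\mathcal A|\to\Big|\int\tau(\xi)\,e^{i\xi\sigma_\Omega t\sin\theta_0}d\xi\Big|\qquad(\eta\to0).$$

This decays exponentially, because $\tau$ is analytic and rapidly decreasing in a strip. It is consistent with the exponential decay found in Ref. [8] in the polarized limit.

In the crossover region, at fixed $\xi_*$ and fixed $s=w^2t/\Delta_\infty$, the limit is instead

$$|\mathcal A|\to\Big|\int\tau(\xi)\,e^{is(\xi-\xi_*)^2}d\xi\Big|.$$

This function starts at $1$ and ends on the tail $\tau(\xi_*)\sqrt{\pi/s}$, where $\tau(\xi_*)\sim\xi_*^2\gamma(\xi_*)$ for large $|\xi_*|$.

As an estimate only, a power law drawn from an early time $t_1$ to a time $t_2$ on the tail has an exponent that grows as $\xi_*^2/[2\ln(t_2/t_1)]$. This has the trend of the measured curve: flat near the band center and rising smoothly toward the BEC side.

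## V. Conclusions

We have obtained the long-time law of Higgs oscillations in phase II for quenches of any strength, including its amplitude and a logarithmic phase. The asymptotic exponent changes across the crossover when the band has an edge. In the simulator's Gaussian band it remains $1/2$, and the faster decay is a transient.

These results concern the continuum mean-field model with uniform couplings and no dissipation. We have performed no simulations or fits, and we do not address the offset between $0.65(8)$ and $1/2$, which Ref. [8] attributes to coupling inhomogeneity. Step-like band edges ($\beta=0$) are not covered.

Two experiments suggest themselves. Engineering a band edge would realize a true change of exponent. Stronger quenches would increase $\nu$ and test the parameter-free relation (8).

## Appendix A: Reduction to a Riemann–Hilbert problem

Shifting energies by $\mu_\infty$ multiplies $\Delta$ by $e^{2i\mu_\infty t}$. In Appendices A–C we use this shift and a rescaling to set $\mu_\infty=0$ and $\Delta_\infty=1$. For a scalar or matrix function $A$ we write $A^\#(u)=A(\bar u)^\dagger$.

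### 1. Lax equation

Let $\rho=Gg\,\mathbf s\cdot\boldsymbol\sigma$ and $L(u,t)=\sigma_3+\int\rho(\epsilon,t)\,d\epsilon/(\epsilon-u)$. Define

$$h(u,t)=\begin{pmatrix}u&-\Delta(t)\\-\bar\Delta(t)&-u\end{pmatrix},\qquad h_\infty(u)=u\sigma_3-\sigma_1.$$

Let $U(u,t)$ solve $i\partial_tU=hU$ with $U(u,0)=1$. It is entire in $u$, has unit determinant, is unitary for real $u$, and is bounded on horizontal strips for bounded $t$.

Equation (1) reads $\partial_t\rho=-i[h(\epsilon),\rho]$. Since $h(\epsilon)=h(u)+(\epsilon-u)\sigma_3$,

$$\partial_tL=-i[h(u),L-\sigma_3]-i\Big[\sigma_3,\int\rho\,d\epsilon\Big]=-i[h(u),L].$$

Thus $L(u,t)=UL(u,0)U^{-1}$. Likewise $\rho(\cdot,t)=U\rho(\cdot,0)U^{-1}$ obeys (H1).

Put

$$\mathcal S=\{|\mathrm{Im}\,u|\le\min(a,|\mathrm{Re}\,u-\epsilon_0|)\},\qquad\mathcal U=\mathcal S\cup\{\mathrm{Im}\,u>0\}.$$

The constant $a<1$ will be reduced finitely many times. We call a function *regular* if it is analytic in the interior of its domain and locally Hölder continuous up to the boundary.

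Moving the integration contour below $\mathcal S$, with its endpoint $\epsilon_0$ fixed, shows that $L$ is regular on $\mathcal U$. Uniformly there, for bounded $t$,

$$L=\sigma_3-u^{-1}\!\int\!\rho\,d\epsilon+O(u^{-2}). \tag{A1}$$

On $\mathcal S$, the Plemelj formula gives $L-L^\#=2\pi i\rho$.

By (H2), for small $a$ the function $(u^2+1)/D$ is regular and zero-free on $\mathcal U$. Let $\kappa(u)\sim u$ be its square root, and set $H=\kappa L(u,0)$. Then $H^2=u^2+1=h_\infty^2$ and $H=u\sigma_3+O(1)$.

### 2. Conjugation to the stationary Hamiltonian

**Lemma.** *There is a regular matrix $M$ on $\mathcal U$ with $\det M=1$, $M=1+O(1/u)$ and $HM=Mh_\infty$.*

*Proof.* Put $u=(z-1/z)/2$ and $\Omega=(z+1/z)/2$, so that $\Omega^2=u^2+1$. The points $z$ and $-1/z$ lie over the same $u$, and $\mathrm{Im}\,u$ has the sign of $\mathrm{Im}\,z$. The vector $e(z)=(z,-1)^T$ satisfies $h_\infty e=\Omega e$.

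Choose a constant vector $n$ with nonzero entries such that $\tilde v(z)=(H+\Omega)n$ does not vanish at the two points over $\epsilon_0$. This excludes only finitely many directions. Then $H\tilde v=\Omega\tilde v$, and

$$\tilde v=(n_1z,0)^T+O(1)\quad(z\to\infty),\qquad\tilde v=(0,n_2/z)^T+O(1)\quad(z\to0).$$

So $\tilde v$ has finitely many zeros in $\mathrm{Im}\,z\ge0$.

Take a rational function $Q$ with exactly these zeros, with multiplicity, and with no poles in $\mathrm{Im}\,z\ge0$ except at $z=0$. By adding zeros and poles in the lower half-plane we can arrange $Q(\infty)=n_1$ and $Q\sim-n_2/z$ at $0$. For small $a$, the eigenvector $v=\tilde v/Q$ is then regular and nowhere zero over $\mathcal U$. Define

$$M=[v(z),v(-1/z)]\,[e(z),e(-1/z)]^{-1}.$$

This is a single-valued function of $u$. It satisfies $HM=Mh_\infty$ and $M=1+O(1/u)$.

For $u\ne i$, $M$ is invertible because the two eigenvalues differ. At $u=i$, where $z=i$, it tends to $[v,v'][e,e']^{-1}$. There $du/dz=\Omega=0$ and $d\Omega/dz=1$, so $Hv=0$ and $Hv'=v$. Hence $v$ and $v'$ are independent, and $M(i)$ is invertible too. Dividing $M$ by $\sqrt{\det M}$ finishes the proof. ∎

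### 3. Reflection coefficient

On $\mathcal S$, let $E=\sqrt{u^2+1}$ be the branch that is positive on the real axis. Let $T=e^{i\vartheta\sigma_2}$, where $e^{2i\vartheta}=(u+i)/E$ and $\vartheta(0)=\pi/4$. Then $T$ is analytic and bounded, $T^\#=T^{-1}$, and $h_\infty=ET\sigma_3T^{-1}$. Define

$$K=(MT)^\#MT=\begin{pmatrix}K_{11}&r^\#\\r&K_{22}\end{pmatrix}.$$

On the real axis $K$ is positive definite, with $K_{11}K_{22}=1+|r|^2$. Also $K=1+O(1/u)$. So $K_{11}$ and $K_{22}$ have no zeros on $\mathcal S$ for small $a$.

Since $H/E=MT\sigma_3(MT)^{-1}$, on the real axis

$$\frac{\mathbf L\cdot\bar{\mathbf L}}{|D|}=\tfrac12\mathrm{tr}(\sigma_3K\sigma_3K^{-1})=1+2|r|^2.$$

This is the first formula in Eq. (3). The second follows from $(\mathbf L\cdot\bar{\mathbf L})^2-|D|^2=4|\mathrm{Re}\,\mathbf L\times\mathrm{Im}\,\mathbf L|^2$.

The columns $v_1,v_2$ of $MT$ are eigenvectors of $L(u,0)$ with eigenvalues $\pm\lambda$, where $\lambda=E/\kappa$. Evaluating $v_2^\#(L-L^\#)v_1$ gives

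$$(\lambda+\lambda^\#)\,r=2\pi i\,v_2^\#\rho(u,0)\,v_1.$$

At infinity $\lambda\to\pm1$, and $\lambda(\epsilon_0)$ is real and nonzero. So $r$ decays rapidly on $\mathcal S$. Just to the right of an edge, $r=(u-\epsilon_0)^\beta[c_1+o(1)]$ with $|c_1|=r_0$. To the left of an edge, $r=0$.

### 4. The factorization

Define $X=UMe^{ith_\infty}$ for $\mathrm{Im}\,u>0$, and $X=(X^\#)^{-1}$ for $\mathrm{Im}\,u<0$. Since $U$ is unitary on the real axis, the boundary values obey

$$X_+=X_-V,\qquad V=e^{-ith_\infty}M^\dagger Me^{ith_\infty}=T\begin{pmatrix}K_{11}&\bar re^{-2iEt}\\re^{2iEt}&K_{22}\end{pmatrix}T^{-1}. \tag{A2}$$

We claim that, at fixed $t$,

$$X=1+O(1/u),\qquad\Delta(t)=1+2\lim_{u\to i\infty}uX_{12}. \tag{A3}$$

Let $z\to\infty$ in the closed upper half-plane. The vector $\psi=UMe(-1/z)$ is an eigenvector of $L(u,t)$ with eigenvalue $-1+O(1/u)$. By Eq. (A1),

$$\psi_1/\psi_2=\Delta(t)/2u+O(u^{-2}).$$

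The equation $i\dot\psi_2=-(u+\bar\Delta\psi_1/\psi_2)\psi_2$ then gives $\psi_2=-e^{iut}[1+O(1/u)]$. Since $\Omega(z)=u+O(1/u)$,

$$Xe(-1/z)=e^{-i\Omega(z)t}\psi=(0,-1)^T+O(1/u).$$

The same argument gives $Xe(z)/z=(1,0)^T+O(1/u)$. These two estimates prove the first part of (A3). Comparing the components of $Xe(-1/z)$ with $\psi_1/\psi_2$ proves the second.

## Appendix B: Long-time asymptotics

### 1. Deformation of the contour

Set $\ell(x)=\ln K_{11}(x)$ for $x<0$ and $\ell(x)=-\ln K_{22}(x)$ for $x>0$. Define

$$k(u)=\frac1{2\pi i}\int\frac{\ell(x)\,dx}{E(x)(x-u)},\qquad\Phi=\frac1\pi\int\frac{\ell}{E}\,dx. \tag{B1}$$

Both $\ell$ and $\ell'$ are $O(1/x)$, so $uk(u)\to i\Phi/2$ uniformly at infinity. Hence

$$Y=e^{i\Phi\sigma_3/2}Xe^{-kh_\infty}$$

tends to $1$. Since $u(e^{kh_\infty})_{12}\to-i\sin(\Phi/2)$, Eq. (A3) becomes

$$\Delta(t)=e^{-i\Phi}\Big(1+2\lim_{u\to i\infty}uY_{12}\Big). \tag{B2}$$

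On $\mathcal S$ we have $e^{kh_\infty}=T\delta^{\sigma_3}T^{-1}$, where $\delta=e^{Ek}$. This function obeys $\delta_+=\delta_-e^{\ell}$ and $\delta^\#=1/\delta$.

Write $\mathrm{up}(x)$ and $\mathrm{lo}(x)$ for the upper and lower triangular matrices with unit diagonal and off-diagonal entry $x$. Put

$$q_j=r\,\delta^{-2}e^{2iEt}/K_{jj}\qquad(j=1,2).$$

Direct multiplication shows that the jump of $Y$ is

$$T\,\mathrm{up}(q_2^\#)_-\,\mathrm{lo}(q_2)_+\,T^{-1}\quad(u>0),\qquad T\,\mathrm{lo}(q_1)_-\,\mathrm{up}(q_1^\#)_+\,T^{-1}\quad(u<0).$$

To the left of an edge it is the identity.

Move each factor labeled $+$ to a contour above the axis in $\mathcal S$, and each factor labeled $-$ to the mirror contour below. All contours are oriented from left to right. They leave the axis at angle $\pi/4$, at $\epsilon_0$ and, if $\epsilon_0<0$, also at $0$. Unbounded contours end on $\mathrm{Im}\,u=\pm a$.

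The resulting function $\tilde Y$ is bounded and has no jump on the real axis. It equals $Y$ far up the imaginary axis. Because $\mathrm{Im}\,E\;\mathrm{Re}\,E=\mathrm{Re}\,u\;\mathrm{Im}\,u$, its jumps differ from $1$ by exponentially small terms, except near $0$ and $\epsilon_0$.

We use the standard small-norm estimate [11]. Let $R$ be bounded, tend to $1$ at infinity, and have jump $V_R$ on a fixed contour of this type, with $V_R-1\in L^1\cap L^2$. If $\|V_R-1\|_\infty\to0$, then

$$\lim_{u\to i\infty}u(R-1)=\frac i{2\pi}\int(V_R-1)\,du+O\big(\|V_R-1\|_2^2\big). \tag{B3}$$

### 2. Proof of Theorem 1

The function $\ell$ is smooth on each side of $0$, and $\ell(0^-)-\ell(0^+)=2\pi\nu$. The usual expansion of a Cauchy integral at a jump gives, for $\pm\mathrm{Im}\,u>0$,

$$\delta^2=(u/2)^{-2i\nu}e^{iI}K_{22}(0)^{\mp1}\big[1+O(u\ln u)\big],\qquad I=\frac1\pi\int_0^\infty\frac{\ell(-x)-\ell(x)-2\pi\nu}{xE(x)}\,dx. \tag{B4}$$

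To identify the constants, put $u=iy$ and let $y\downarrow0$. Then $\mathrm{Re}\,k\to[\ell(0^+)+\ell(0^-)]/4$, and

$$\mathrm{Im}\,k=\frac1{2\pi}\int_0^\infty\frac{\ell(-x)-\ell(x)}{E(x)}\,\frac{x\,dx}{x^2+y^2}=\nu\ln\frac2y+\frac I2+o(1).$$

In a small fixed disc around $0$, use the conformal coordinate

$$\zeta=2\sqrt{t(E-1)}=u\sqrt{2t}\,[1+O(u^2)].$$

Choose the contours there to be the rays $\arg\zeta=\pm\pi/4,\pm3\pi/4$. Put

$$c=r(0)\,e^{i(2t-\nu\ln8t-I)},\qquad\mathcal E=\zeta^{2i\nu}e^{i\zeta^2/2},$$

with the principal branch of the power. By Eq. (B4), the triangular jump factors on $\arg\zeta=\pi/4,-\pi/4,3\pi/4,-3\pi/4$ are, respectively,

$$\mathrm{lo}(c\mathcal E),\qquad\mathrm{up}(\bar c/\mathcal E),\qquad\mathrm{up}\Big(\frac{\bar c/\mathcal E}{1+|c|^2}\Big),\qquad\mathrm{lo}\Big(\frac{c\mathcal E}{1+|c|^2}\Big),$$

up to errors $O(|u\ln u|\,e^{-|\zeta|^2/2})$.

These are the jumps of the parabolic-cylinder model problem [11,13], in the form given in the appendix of Ref. [17]. For $2\pi\nu=\ln(1+|c|^2)$, that problem has a bounded solution $m(\zeta)$ with $\det m=1$ and

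$$m=1-\frac i\zeta\begin{pmatrix}0&b\\\bar b&0\end{pmatrix}+O(\zeta^{-2}),\qquad b=\frac{\sqrt{2\pi}\,e^{i\pi/4+\pi\nu/2}}{c\,\Gamma(i\nu)},\qquad|b|^2=\nu. \tag{B5}$$

If $c=0$, take $m=1$ and $b=0$. The bounds are uniform in $t$, because changing $\arg c$ only conjugates $m$ by a diagonal unitary matrix.

Set $R=\tilde Y\,Tm^{-1}T^{-1}$ inside the disc and $R=\tilde Y$ outside. Its jump has three parts that are not exponentially small:

- On the clockwise circle, $V_R=TmT^{-1}=1+O(t^{-1/2})$.
- On the rays inside the disc, $V_R-1$ is $O(t^{-1/2}\ln t)$ in $L^\infty$ and $O(t^{-1}\ln t)$ in $L^1$.
- Near an edge, $V_R-1$ is $O(t^{-\beta})$ in $L^\infty$ and $O(t^{-1-\beta})$ in $L^1$.

Thus $\|V_R-1\|_2^2=O(1/t)$. The leading term in Eq. (B3) is the residue at $u=0$ of the $1/\zeta$ term of $TmT^{-1}$.

Conjugation by $T(0)$ sends $\sigma_1$ to $\sigma_3$ and fixes $\sigma_2$. The $(1,2)$ entry of the residue is therefore $(2t)^{-1/2}\,\mathrm{Im}\,b$. By Eq. (B2),

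$$\Delta e^{i\Phi}=1+\sqrt{2/t}\;\mathrm{Im}\,b+O(t^{-1}\ln t).$$

Finally, $\arg b=3\pi/4-\arg c-\arg\Gamma(1+i\nu)$. This gives Eq. (5), with

$$\varphi=\arg r(0)-\frac\pi4+\arg\Gamma(1+i\nu)-I. \tag{B6}$$

∎

### 3. Proof of Theorem 2

Now $\epsilon_0\ge0$. Only two contours remain: a contour $C$ leaving $\epsilon_0$ upward, and its mirror image.

Since $K_{11}K_{22}=1$ to the left of the edge, $\ell=-\ln K_{22}$ on the whole line, and $\ell$ is Hölder continuous. Hence $\delta$ is continuous up to the real axis from above, with $|\delta_+|^2=1/K_{22}$. Near the edge, therefore,

$$q_2=(u-\epsilon_0)^\beta[c_2+o(1)]\,e^{2iEt},\qquad|c_2|=r_0.$$

We apply Eq. (B3) to $R=\tilde Y$. The $(1,2)$ entry of $V_R-1$ is $-q_2\sin^2\vartheta$ on $C$ and $q_2^\#\cos^2\vartheta$ on the mirror contour. Consequently

$$\mathrm{Re}\,\big(2\lim uY_{12}\big)=\frac1\pi\,\mathrm{Im}\int_Cq_2\,du+O\big(\|V_R-1\|_2^2\big).$$

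If $\epsilon_0>0$, then $E'(\epsilon_0)=\epsilon_0/E_0$. Rescaling $u-\epsilon_0$ by $t$ and using dominated convergence,

$$\int_Cq_2\,du=\big[c_2+o(1)\big]\,\Gamma(1+\beta)\Big(\frac{iE_0}{2\epsilon_0t}\Big)^{1+\beta}e^{2iE_0t},\qquad\|V_R-1\|_2^2=O(t^{-1-2\beta}).$$

If $\epsilon_0=0$, then $E=1+u^2/2+O(u^4)$. Rescaling $u$ by $\sqrt t$,

$$\int_Cq_2\,du=\big[c_2+o(1)\big]\,\tfrac12\Gamma\Big(\frac{1+\beta}2\Big)\Big(\frac it\Big)^{(1+\beta)/2}e^{2it},\qquad\|V_R-1\|_2^2=O(t^{-1/2-\beta}).$$

In both cases the error is $o(t^{-\alpha})$. The imaginary part of $\lim uY_{12}$ is $O(t^{-\alpha})$, so it contributes only $O(t^{-2\alpha})$ to $|\Delta|$. Equation (10) follows. ∎

## Appendix C: Planar textures

For a planar texture, $L=(L_z-iL_x\sigma_2)\sigma_3$ and $h_\infty=(u+i\sigma_2)\sigma_3$. The function

$$\Xi=\frac{\kappa\Lambda_+}{u-i}=\frac{u+i}{\kappa\Lambda_-}$$

is regular and zero-free on $\mathcal U$, and equals $1+O(1/u)$. Checking the two eigenspaces of $\sigma_2$ shows that $M=\Xi^{-\sigma_2/2}$ satisfies the Lemma.

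On the real axis $|\Xi|=e^p$, so $K=M^\dagger M=e^{-p\sigma_2}$. Hence $r=-i\sinh p$ and $K_{11}=K_{22}=\cosh p$. This proves Eqs. (4) and (7).

*Proof of Theorem 3.* Since $\sigma_2$ anticommutes with $h_\infty$, Eq. (A2) gives $V=\cosh p-\sinh p\;\sigma_2e^{2ith_\infty}$. This matrix is positive definite, and

$$V_{12}=i\sinh p\,\Big[\cos2Et-i\frac\epsilon E\sin2Et\Big],\qquad(V-1)V^{-1}(V-1)=2(\cosh p-1).$$

Let $x$ be the first row of $X_--1$, and let $e_1,e_2$ be the standard basis vectors. Equations (A2) and (A3) and Cauchy's formula give

$$\Delta(t)=1+\frac i\pi\int V_{12}\,d\epsilon+\frac i\pi\int x(V-1)e_2\,d\epsilon.$$

Put $\mathcal W=2\int(\cosh p-1)\,d\epsilon$ and $\|x\|_V^2=\int xVx^\dagger d\epsilon$.

By Eq. (A3), $x$ lies in the Hardy space of the lower half-plane. The first row of $X_+-1$, which equals $xV+e_1^T(V-1)$, lies in that of the upper half-plane. These spaces are orthogonal, so

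$$\|x\|_V^2=-\int e_1^T(V-1)x^\dagger d\epsilon\le\mathcal W^{1/2}\|x\|_V,$$

by the Cauchy–Schwarz inequality with weight $V$. Thus $\|x\|_V\le\mathcal W^{1/2}$. The same inequality then gives $|\int x(V-1)e_2\,d\epsilon|\le\mathcal W$, which is Eq. (11). ∎

## Appendix D: The Gaussian band

This appendix proves Theorem 4.

### 1. A bound on $Z$

Integration by parts gives $Z'=-1-\xi Z$. Put $F=-1/Z$ and $y=Z'/Z=F-\xi$. Then $y'=-1-\xi y-y^2$; this Riccati structure is also used in Ref. [18]. Along a vertical line $\xi=x-is$,

$$\frac{d|y|^2}{ds}=2s|y|^2+2\,\mathrm{Im}\,y\;(1-|y|^2).$$

For $s\le0$ we have $\mathrm{Im}\,Z>0$, so $y$ is finite. Also $y\to0$ as $s\to-\infty$. When $s<0$, the derivative is negative at $|y|=1$. Hence $|y|\le1$ for $s\le0$.

For $0\le s\le0.6$, put $Y=|y|-1$. While $0\le Y\le1/2$,

$$dY/ds\le s(1+Y)+2Y+Y^2\le s+3.1\,Y.$$

Therefore $Y\le(e^{3.1s}-1-3.1s)/3.1^2<0.38$. We conclude that

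$$Z\neq0\quad\text{and}\quad|F(\xi)-\xi|\le3/2\qquad\text{for }\mathrm{Im}\,\xi\ge-0.6. \tag{D1}$$

### 2. Proof of (a)

Assumption (H1) is clear. Completing the square in Eq. (2) gives

$$\Lambda_+=1-\frac{F_0}{F(\xi-i\sigma)},\qquad\Lambda_-=1-\frac{\bar F_0}{F(\xi+i\sigma)},\qquad F_0=\frac i\eta e^{i\theta_0-\sigma^2/2}. \tag{D2}$$

In the closed upper half-plane $\mathrm{Im}\,F>0$, while $\mathrm{Im}\,\bar F_0<0$. So $\Lambda_-$ has no zeros there.

Condition (13) implies $|\xi-F_0|>3/2$ on the line $\mathrm{Im}\,\xi=-\sigma$. By (D1) and Rouché's theorem, $F-F_0$ has exactly one zero in $\mathrm{Im}\,\xi\ge-\sigma$. That zero is simple, is interior, and lies within $3/2$ of $F_0$. This proves (H2) and the bound on $\xi_*$.

On the real axis, $\sinh2p=-2\,\mathrm{Im}(\bar L_zL_x)/|D|$. The Plemelj formula gives

$$\mathrm{Im}(\bar L_zL_x)=\frac{\pi\gamma(\xi)}{\eta}\left[\cos(\theta_0+\sigma\xi)-\frac1\eta\int\gamma(x)\frac{\sin\sigma(x-\xi)}{x-\xi}\,dx\right].$$

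Writing the last fraction as $\int_0^\sigma\cos k(x-\xi)\,dk$ yields Eq. (14).

### 3. Proof of (b)

At $\theta_0=0$ we have $\Lambda_\pm(-\bar u)=\overline{\Lambda_\pm(u)}$. The unique zero is therefore purely imaginary, and $\Lambda_+(0)<0<\Lambda_-(0)$. Explicitly,

$$\Lambda_\pm(0)=1-\frac{\sqrt{\pi/2}}{\eta}\Big[\mathrm{erf}(\sigma/\sqrt2)\pm1\Big].$$

Hence $\tanh p(0)=\mathrm{erf}(\sigma/\sqrt2)-\sqrt{2/\pi}\,\eta$. Since $\nu=-\frac1{2\pi}\ln(1-\tanh^2p)$, this gives Eq. (15).

On the interval (13), the simple zero depends analytically on $\theta_0$. So the bracket in Eq. (14), evaluated at $\xi_*$, is a real-analytic function of $\theta_0$. If it is nonzero at $\theta_0=0$, its zeros are isolated.

### 4. Proof of (c)

For real $\xi$, Eq. (D1) gives $|F|\le|\xi|+3/2$. Since $F'/F=-y$ is bounded, it also gives $F(\xi\pm i\sigma)=F(\xi)[1+O(\eta)]$.

The factors $\eta|F(\xi-i\sigma)-F_0|$ and $\eta|F(\xi+i\sigma)-\bar F_0|$ equal $1+O(\eta(1+|\xi|))$. They are bounded away from zero, because $\cos\theta_0$ is. The bracket in Eq. (14) equals $\sigma-\eta\cos\theta_0+O(\eta^2(1+\xi^2))$. With Eq. (D2), these estimates give

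$$\sinh2p=2\pi\tau(\xi)\big[\sigma-\eta\cos\theta_0+O\big(\eta^2(1+|\xi|)^3\big)\big],\qquad\tau=\gamma|F|^2.$$

Thus $\sinh p=\pi\tau\,(\sigma-\eta\cos\theta_0)+O(\eta^2)$ in $L^1(d\xi)$, and $\int(\cosh p-1)\,d\epsilon=O(w\eta^2)$.

We now insert these into Theorem 3. The imaginary part of $\Delta e^{2i\mu_\infty t}$ is $O(w\eta)$, and $\Delta_\infty$ is of order $w/\eta$. So the imaginary part changes $|\Delta|$ by only $O(w\eta^3)$, and Eq. (16) follows.

Finally, $\pi\tau=\mathrm{Im}\,y$ on the real axis, and $y\sim-1/\xi$ at infinity in the upper half-plane. Hence $\int\tau\,d\xi=1$. ∎
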